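\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Li}{\mathrm{Li}_2}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}

\begin{document}

\begin{center}
\textbf{$O(\alpha_s^2)$ RESIDUAL MASS EFFECTS\\
IN THE QUARK POLARIZATION IN $e^+e^-\to Q\bar Q X$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We calculate in closed form the $O(\alpha_s^2)$ non-singlet corrections to the
longitudinal polarization and spin-spin correlation of heavy quarks that
survive in the limit $m\to0$. A unitarity identity relates them to the known
two-loop axial charge of a quark at rest, and leaves only finite integrals of
tree-level helicity amplitudes. For bottom quarks the new terms are about
$40\%$ of the $O(\alpha_s)$ effect.
\end{abstract}

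\section{Introduction}

The polarization of a quark of mass $m$ produced in $e^+e^-$ annihilation does
not approach its massless value as $m\to0$. This was found at $O(\alpha_s)$ for
the single-spin polarization $P^{(\ell_1)}$ in \cite{KPT} and for the spin-spin
correlation $P^{(\ell_1\ell_2)}$ in \cite{GKL}. Groote and K\"orner \cite{GK}
explained both results by universal near-forward helicity flip and non-flip
terms, the first of which goes back to \cite{LN,FS}. In this paper we obtain the
next order. With $\alpha_s=\alpha_s^{\overline{\rm MS}}(m)$, $m$ the pole mass
and $n_l$ massless flavours, we find
\begin{align}
P^{(\ell_1)}_{m\to0}&=P^{(\ell_1)}_{m=0}\left(1-\Big[\frac23\frac{\alpha_s}{\pi}
 +(4.316-0.130\,n_l)\frac{\alpha_s^2}{\pi^2}\Big]\right),\nonumber\\
P^{(\ell_1\ell_2)}_{m\to0}&=P^{(\ell_1\ell_2)}_{m=0}\left(1-\Big[\frac43
 \frac{\alpha_s}{\pi}+(8.638-0.259\,n_l)\frac{\alpha_s^2}{\pi^2}\Big]\right)
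\label{main}
\end{align}
for the non-singlet observables of Sec.~2. As in \cite{GK}, square brackets mark
the residual mass, or anomalous, contributions.

Ravindran and van Neerven \cite{RvN} calculated the $O(\alpha_s^2)$ corrections
for $m=0$. They stressed that the anomalous terms prevent the use of these
results for heavy quarks. They also connected these terms with the chiral
symmetry breaking seen in the massive Bjorken sum rule. The two-loop heavy quark
fragmentation functions of \cite{MM,BGN} are unpolarized. To our knowledge the
$O(\alpha_s^2)$ anomalous terms have not been calculated before.

The factor $1-2\alpha_s/3\pi$ equals the one-loop axial charge $\eta_A$ of a
heavy quark, and $\eta_A$ is known at two loops \cite{Cz}. We show that the
equality fails at $O(\alpha_s^2)$ and we calculate the difference. The results
are stated in Sec.~3 and derived in Secs.~4--6.

\section{Definition of the spin observables}

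We keep the non-singlet contributions. These are the cut diagrams in which both
electroweak currents and the observed quarks lie on one fermion line. They
include the interference of identical quarks, and every observed quark is
counted. We call $\chi=2\lambda$ for a quark and $\chi=-2\lambda$ for an
antiquark its chirality.

Up to powers of $m/\sqrt{q^2}$, the cross section is a convolution of massless
coefficient functions with process independent fragmentation functions
\cite{MN,Col}. We use a scheme in which massless lines conserve $\chi$. In
light-cone gauge the fragmentation functions are number densities \cite{CS} in
the state $|0\rangle$ of one bare quark, which we take to have $\chi=+1$.

After integration over the quark energy only four first moments are needed. Let
$n$ and $\bar n$ be the mean numbers of outgoing $Q$ and $\bar Q$ on the fermion
line. Let $w$ and $\bar w$ be the mean numbers of those with $\chi=-1$. One has
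$n-\bar n=1$, $w=O(\alpha_s)$ and $\bar n,\bar w=O(\alpha_s^2)$.

A right-handed current produces massless quarks and antiquarks with $\chi=+1$
only, and a left-handed current produces $\chi=-1$ only. By CP invariance the
quark and antiquark coefficient functions are equal in the part of the rate that
is even in $\cos\theta$, and opposite in the odd part. They cancel in the
following ratios.

\begin{itemize}
\item The polarization averaged over angles is
$P^{(\ell_1)}_{m\to0}=R_1P^{(\ell_1)}_{m=0}$, with
$R_1=1-2(w+\bar w)/(n+\bar n)$.
\item The forward-backward part of the polarized rate is its massless value
times $R_F=1-2(w-\bar w)$.
\item For the correlation we require $Q$ and $\bar Q$ in opposite thrust
hemispheres. Through $O(\alpha_s^2)$ a wrong chirality then arises independently
in the two jets. Thus $P^{(\ell_1\ell_2)}_{m\to0}=-R_2^2$ with $R_2=1-2w/n$,
whereas $P^{(\ell_1\ell_2)}_{m=0}=-1$.
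\end{itemize}
Through $O(\alpha_s^2)$ one therefore has
\begin{equation}\label{Rdef}
R_F=1-2(w-\bar w),\qquad R_2=R_F-2\bar w,\qquad R_1=R_F-4\bar w .
\end{equation}
These factors do not depend on the hard process. The only scale in them is $m$.

\section{Polarization results for $m\to0$}

We write $\zeta_2=\pi^2/6$, $\zeta_3=\zeta(3)$ and $T_R=1/2$. Each of our
results has the form
\begin{align}
R=1-\frac{C_F}{2}\frac{\alpha_s}{\pi}+C_F\frac{\alpha_s^2}{\pi^2}
\Big\{&C_F\,p+(C_A-2C_F)\,r\nonumber\\
&+\frac7{36}T_Rn_l+T_R\Big(\frac{115}{36}-2\zeta_2\Big)\Big\}.\label{form}
\end{align}
The one external two-loop input is the non-singlet axial charge of an on-shell
quark. It is Czarnecki's zero-recoil coefficient $\eta_A$ at equal masses
\cite{Cz}, confirmed in \cite{FT}. With one heavy quark loop instead of his two,
$\eta_A$ has the form (\ref{form}) with
\begin{equation}\label{etaA}
p=-\frac{373}{144}+\zeta_2,\qquad
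r=-\frac{143}{144}-\frac{\zeta_2}2+\zeta_2\ln2-\frac{\zeta_3}4 .
\end{equation}
In the following sections we derive
\begin{align}
w-\bar w&=\frac{1-\eta_A}{2}+\Delta W,\nonumber\\
\Delta W&=\Big(\frac{\alpha_s}{2\pi}\Big)^2C_F\Big\{C_F\Delta_L
 +\frac{C_A}2\Delta_N+\Big(C_F-\frac{C_A}2\Big)\Delta_X\Big\},\label{DW}\\
\bar w&=\Big(\frac{\alpha_s}{2\pi}\Big)^2C_F\Big(C_F-\frac{C_A}2\Big)J,\nonumber
\end{align}
where
\begin{gather}
\Delta_L=-2\zeta_2,\qquad \Delta_N=4\zeta_2-1,\qquad
\Delta_X=\frac23+8\zeta_2-11\zeta_3,\nonumber\\
J=6\zeta_3-4\zeta_2\ln2+2\zeta_2-\frac{47}{12}.\label{values}
\end{gather}
Inserting these in Eq.~(\ref{Rdef}) gives our main result. All three factors
have the form (\ref{form}) with $p=-301/144$ and
\begin{align}
r_1&=-\frac{365}{144}+\frac32\zeta_2-\zeta_2\ln2,\nonumber\\
r_2&=-\frac{14}{9}+\zeta_2-\frac32\zeta_3,\label{result}\\
r_F&=-\frac{83}{144}+\frac12\zeta_2+\zeta_2\ln2-3\zeta_3 .\nonumber
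\end{align}
Eq.~(\ref{main}) is the numerical form of $R_1$ and $R_2^2$. The $O(\alpha_s)$
relation $R_2^2=R_1^2$ between the two anomalous factors is broken at
$O(\alpha_s^2)$, but only by terms suppressed by $1/N_c^2$.

For bottom quarks, with $n_l=4$ and $\alpha_s(m_b)=0.22$, one finds
\[
R_1=1-0.047-0.019,\qquad R_2^2=1-0.093-0.037 .
\]
The $O(\alpha_s)$ formulas evaluated with $\alpha_s(M_Z)=0.118$ would give
reductions of only $0.025$ and $0.050$.

\section{Near-forward emission and the axial charge}

\subsection{Helicity amplitudes}

We use light-front perturbation theory \cite{LB,ZH}. We set $m=1$ and the total
plus momentum to $1$. The transverse momentum of a parton divided by its
momentum fraction is written as a complex number, and
$u\cdot v={\rm Re}\,(uv^*)$. The vertex for $Q(x,v)\to Q(x',v')+g(y,u)$ is
$\sqrt{2/y}\,g\,T\,h$. Here $T$ is the colour matrix and $h$ is listed in
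Table~1.

\begin{center}
\begin{tabular}{ccc}\hline\hline
quark helicities & $\lambda_g=+1$ & $\lambda_g=-1$\\ \hline
$+\to+$ & $(u-v')^*$ & $u-v$\\
$-\to-$ & $(u-v)^*$ & $u-v'$\\
$+\to-$ & $1/x'-1/x$ & $0$\\
$-\to+$ & $0$ & $1/x-1/x'$\\ \hline\hline
\end{tabular}\\[2mm]
Table 1. The amplitudes $h$. Pair creation follows by continuing a quark
fraction to negative values.
\end{center}

For two gluons with fractions $y_1,y_2$ we write
\[
x_i=1-y_i,\qquad \sigma=y_1+y_2,\qquad z=1-\sigma,\qquad u_{21}=u_2-u_1 .
\]
Emission of a gluon that splits into these two has the colour factor
$[T_1,T_2]$. The splitting vertex is $g\sqrt{2\sigma/y_1y_2}$ times $u_{21}^*$,
$(y_1/\sigma)^2u_{21}$ or $(y_2/\sigma)^2u_{21}$ for $+\to++$, $+-$ or $-+$.
Reversing all helicities conjugates it.

The instantaneous vertices conserve $\chi$. In units of $2g^2$, those needed
are:
\begin{itemize}
\item $1/(x\sqrt{y_1y_2})$ for an instantaneous quark of fraction $x$, when a
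$+$ quark emits first a $+$ and then a $-$ gluon;
\item $[T_1,T_2]\,(y_2-y_1)/(\sigma^2\sqrt{y_1y_2})$ for an instantaneous gluon
creating two gluons of opposite helicity;
\item $2/y^2$ for an instantaneous gluon of fraction $y$ creating $Q\bar Q$.
\end{itemize}
Each loop then carries the measure $(\alpha_s/2\pi)\,dy\,d^2k/\pi$, with $k=yu$.

We label a state by its invariant mass squared minus $m^2$ and call this its
energy. A $Qg$ state has the energy $(y/x)(|u|^2+1)=y/(xs)$, where $x=1-y$ and
$0<s<1$. In units of $C_F\alpha_s/2\pi$ the flip and non-flip emission
probabilities are
\begin{equation}\label{prob}
dP_{hf}=y\,dy\,ds,\qquad dP_{nf}=\frac{1+x^2}{y}\,dy\,\frac{1-s}{s}\,ds .
\end{equation}
The first of these gives $w=C_F\alpha_s/4\pi$, in agreement with \cite{GK}.

\subsection{A unitarity identity}

Let $F$ be the number of quarks minus the number of antiquarks with $\chi=-1$ on
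the fermion line. To define $F$ as an operator one adds a second flavour of
equal mass and counts it with the opposite sign. This flavour only doubles the
heavy vacuum polarization, which will drop out of $\Delta W$. Then $1-2F$ is the
non-singlet light-front axial charge.

We write the M\o ller operator for outgoing states as $e^S$ with
$S^\dagger=-S$, as in canonical perturbation theory. The physical quark is
$e^S|0\rangle$, and $e^{-S}|0\rangle$ is the expansion of the bare quark in
outgoing states. Hence
\[
\frac{1-\eta_A}2=\langle0|e^{-S}Fe^{S}|0\rangle,\qquad
w-\bar w=\langle0|e^{S}Fe^{-S}|0\rangle .
\]
Terms even in $S$ cancel in the difference. Since $F|0\rangle=0$, the linear
term vanishes and the cubic term simplifies to
\begin{equation}\label{key}
\Delta W=\langle0|\,S\,[F,S]\,S\,|0\rangle+O(S^5).
\end{equation}
The $O(g^4)$ term involves only the first two orders of $S$,
\begin{align*}
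S^{(1)}_{ab}&=\frac{V_{ab}}{b-a},\\
S^{(2)}_{ab}&=\frac1{b-a}\Big\{V^{\rm inst}_{ab}+\frac12\sum_c V_{ac}V_{cb}
\Big(\frac1{a-c}+\frac1{b-c}\Big)\Big\}.
\end{align*}
The diagonal self-energy terms are removed by mass renormalization, so only tree
amplitudes occur. Secondary quark pairs contribute nothing to $F$ unless they
interfere with the primary quark. Therefore $\Delta W$ has no $T_R$ terms. All
numerators below are real after azimuthal integration, so poles at $a=b$ are
principal values.

Eq.~(\ref{key}) is a sum over chains $0\to b\to c\to a\to0$ with two-parton
states $a$ and $b$. The ladder chains, in which $c$ is the single quark or $b$
coincides with $a$, are treated in Sec.~5.1. For the others, collecting the
coefficients of $F_a$, $F_b$ and $F_c$ gives
\begin{gather}
\Delta W\supset2\,{\rm Re}\sum(F_a-F_c)\,V_{0a}V_{ac}
\Big\{\omega_aV_{cb}V_{b0}-\frac{V^{\rm inst}_{c0}}{ac\,(c-a)}\Big\},
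\label{chain}\\
\omega_a=\frac1{a^2}\Big(\frac1{(c-a)(b-a)}-\frac1{cb}\Big).\nonumber
\end{gather}
The vertex $V_{ac}$ must thus be a helicity flip vertex.

The sum needs no ultraviolet or soft subtraction. With $\omega_a$ and numerators
quadratic in the $u_i$, the transverse integrals converge. The ultraviolet
logarithms of the two ladder chains cancel point by point. A flip vertex
vanishes for a soft gluon.

There remains a non-flip gluon with $y\to0$ at fixed energy $b$, together with a
flip emission of energy $a$. The ladder chains give
$4ab/(a^2-b^2)\,dP_{hf}dP_{nf}$ in this region. The crossed and three-gluon
chains give the opposite expression. Their colour factors,
$C_F(C_F-C_A/2)$ and $C_FC_A/2$, add up to the ladder factor $C_F^2$, so the
singularity cancels point by point. We cut off small momentum fractions and do
the transverse integrals first. Each class is then finite by itself, because
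${\rm P}\!\int_0^\infty db/(a^2-b^2)=0$.

\section{The two-loop helicity flip contributions}

\subsection{Ladder chains}

If $c$ is the single quark, Eq.~(\ref{key}) gives the weight
$(F_a-F_b)(a+b)/[2(a-b)]$ relative to two independent emissions (\ref{prob}).
For two successive emissions with energies $b$ and $d$ it gives
$(F_b-F_c)(d-b)/(d+b)$. Here $d=a/x$, where $x$ is the quark fraction after the
first emission and $a$ is the energy of the second emission in the
normalization (\ref{prob}). The instantaneous quark interferes with the double
flip according to Eq.~(\ref{chain}). Thus $\Delta_L=I_1+I_2+I_3$ with
\begin{align*}
I_1&=\int dP_{hf}(a)\,dP_{nf}(b)\Big(\frac{2a}{a-b}-\frac{2a}{a+xb}\Big),\\
I_2&=\int dP_{hf}(a)\,dP_{hf}(b)\,\frac{a-xb}{a+xb},\\
I_3&=\int dP_{hf}(a)\,dP_{hf}(b)\,\frac{2}{s_as_b(a+xb)} .
\end{align*}
The Mellin transforms of $1/(1+\xi)$ and ${\rm P}\,1/(1-\xi)$ are
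$\pi/\sin\pi\nu$ and $\pi\cot\pi\nu$, and
\[
\int dP_{hf}\,a^\nu=\frac{\pi\nu(1+\nu)}{2(1-\nu)\sin\pi\nu}.
\]
With the notation
\[
\langle f\rangle_\pm=\int_{{\rm Re}\,\nu=\pm1/2}\frac{d\nu}{2\pi i}\,
\frac{\pi^2f(\nu)}{\sin^2\pi\nu}
\]
one obtains, by summing the residues to the left,
\[
I_2=\Big\langle\frac{\nu}{(1-\nu)(2-\nu)}\Big\rangle_+-\frac14=\frac74-\zeta_2,
\qquad I_3=\Big\langle\frac1{2-\nu}\Big\rangle_+=\zeta_2-1 .
\]
In $I_1$ we move the contour across $\nu=0$, integrate over $y$, and integrate
the resulting $\cot\pi\nu$ term by parts:
\begin{align*}
I_1&=\int_0^1dy\,\frac{1+x^2}{y}
\Big\langle\frac{y^{-\nu}(x^\nu\cos\pi\nu-1)}{1-\nu}\Big\rangle_+\\
&=\int_0^1dy\,\frac{1+x^2}{y}\ln x
+\Big\langle\frac14+\frac2\nu+\frac1{1-\nu}+\frac1{2-\nu}\Big\rangle_-
=\Big(\frac54-2\zeta_2\Big)-2 .
\end{align*}
The sum is $\Delta_L=-2\zeta_2$.

\subsection{Transverse integrals}

For the remaining chains we write $\Delta=2\int dy_1dy_2\,\Phi$. The state $a$
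contains gluon 1. We use
\begin{gather*}
e_1=x_2u_1+y_2u_2,\qquad e_2=y_1u_1+x_1u_2,\\
a=\frac{y_1}{x_1}(|u_1|^2+1)=\frac{y_1}{x_1s},\qquad
c-a=\frac{y_2}{x_1z}(|e_2|^2+1),\\
\{N\}=y_1y_2\int\frac{d^2u_1d^2u_2}{\pi^2}\,\omega_a\,N .
\end{gather*}
In each of the two terms of $\omega_a$ we combine the denominators containing
$b$ and $c$ with a Feynman parameter. After a shift of the loop momentum to $l$,
the denominator is $(l^2+M^2)^2$ with $M^2\propto1+X/s$. The shift and the
prefactor are the same for both terms. Only $X$ differs, and we call its two
values $X_T$ and $X_S$.

A numerator $|u_1|^2=(1-s)/s$ or $l^2$ then leads to the function $G$ or $-L$,
where
\begin{align*}
G(X)&=\int_0^1ds\,\frac{1-s}{s+X}=(1+X)\ln\Big|1+\frac1X\Big|-1,\\
L(X)&=\int_0^1ds\,\ln\Big|1+\frac Xs\Big|=G(X)+1+\ln|X| .
\end{align*}
We write $\delta G=G(X_T)-G(X_S)$. In all cases below, the term $\ln|X_T/X_S|$
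is odd about the midpoint of the Feynman parameter range and integrates to zero.

The instantaneous terms of Eq.~(\ref{chain}) need no Feynman parameter. They
lead to $L(y_1z/y_2)=\cC/y_2$, where
\[
\cC=x_1\sigma\ln(x_1\sigma)-y_1z\ln(y_1z)-y_2\ln y_2 .
\]

\subsection{Three-gluon chains}

Here $b$ contains one gluon with $u_3=(y_1u_1+y_2u_2)/\sigma$, so that
$b=(\sigma/z)(|u_3|^2+1)$. The colour factor is $-C_FC_A/2$. Including its sign,
the vertices of Sec.~4.1 give
\[
\Phi_N=\frac{y_2(\sigma^2+x_1y_2^2)}{x_1^2z^2\sigma}\{u_1\!\cdot u_{21}\}
+\frac{y_1y_2(y_1^2+zy_2^2)}{x_1^2z^2\sigma^2}\{u_3\!\cdot u_{21}\}
+\frac{y_1-y_2}{x_1\sigma^2}\,\cC .
\]
The first term has $(F_a,F_c)=(0,1)$. The second has $(1,0)$, and so does the
third, which is the instantaneous gluon.

We trade the Feynman parameter for $B\in(0,y_1z/y_2)$. The quark in $c$ has
transverse momentum $l-\sigma Bu_1/(1+B)$, and
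\[
M^2=\frac{\sigma^2}{(1+B)^2}\Big(1+\frac Xs\Big),\qquad
X_T=\frac{y_2(1+B)}{x_1\sigma}-1,\qquad X_S=B .
\]
Both transverse integrals reduce to the same expression,
\[
\{u_1\!\cdot u_{21}\}=\{u_3\!\cdot u_{21}\}
=-\frac{x_1^2z\sigma}{y_1^2y_2}\int\frac{dB\,\delta G}{1+B}
=\frac{x_1z^2}{y_1y_2^2}\,\cC .
\]
The double pole at $\sigma=0$ cancels against the instantaneous term, leaving
\[
\Phi_N=2\,\cC\Big(\frac1{x_1y_2}+\frac1{y_1}-\frac1\sigma\Big).
\]
At fixed $y_1=y=1-x$, and at fixed $\sigma$ in the last case, one has
\begin{gather*}
\int dy_2\,\frac{\cC}{y_2}=xy\big(\zeta_2-\Li(-x/y)\big),\qquad
\int dy_2\,\cC=-\frac{xy}2\ln y,\\
\int dy_1\,\cC=-\frac{\sigma z}2\ln z .
\end{gather*}
Hence $\Delta_N=4\big((\zeta_2-\frac12)+\frac38-\frac18\big)=4\zeta_2-1$.

\subsection{Crossed chains}

Now $b=(y_2/x_2)(|u_2|^2+1)$. The fermion line passes through the fractions
$x_2$, $z$ and $x_1$. Let $f_b,f_c,f_a\in\{0,1\}$ indicate $\chi=-1$ on these
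three segments. Summing over gluon helicities, the products
$N_{f_af_cf_b}$ of the four amplitudes $h$ are $(x_1x_2z)^{-2}$ times
\begin{equation}\label{N}
\begin{array}{ll}
010:\ \ y_1y_2\,u_1\!\cdot u_2,&\quad 011:\ \ y_2^2(z+x_1x_2)\,u_1\!\cdot e_1,\\[1mm]
100:\ \ -y_1y_2x_2^2\,u_2\!\cdot e_1,&\quad 111:\ \ y_1y_2z^2\,e_1\!\cdot e_2 .
\end{array}
\end{equation}
$N_{110}$ and $N_{001}$ follow from $N_{011}$ and $N_{100}$ by
$1\leftrightarrow2$, and $N_{101}=0$.

\medskip\noindent\emph{The region $z>0$.}
The state $c$ is $Qgg$ and $\Phi_+=\{N_{100}-N_{010}-N_{011}\}$. We trade the
Feynman parameter for $t\in(x_1/y_2,1/y_2)$. Then $y_2u_2=l-(1/t-y_2)u_1$ and
$M^2=(1+X/s)/t^2$, with
\[
X=(t-1)(1-\kappa t),\qquad \kappa_T=y_2/x_1,\qquad \kappa_S=y_2 .
\]
In terms of $\cG_k=\int dt\,t^{-k}\delta G$, and in units of
$x_1^2x_2z/(y_1^2y_2)$,
\begin{gather*}
\{u_1\!\cdot u_2\}=y_2\cG_0-\cG_1,\qquad \{u_1\!\cdot e_1\}=y_2(\cG_0-\cG_1),\\
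\{u_2\!\cdot e_1\}=y_2\cG_0-(1+y_2)\cG_1 .
\end{gather*}
The $t$ integrals are elementary. Let $\sum^\pm$ run over $t_i=0,\,1+1/\kappa$
with a plus sign and over $t_i=1,\,1/\kappa$ with a minus sign. Then
\begin{align*}
\int G\,dt&={\sum}^\pm\big(U_0(t)-U_0(t_i)\big)\ln|t-t_i|-\frac t3,\\
\int G\,\frac{dt}t&={\sum}^\pm\big(U_1(t)-U_1(t_i)\big)\ln|t-t_i|-\ln t,
\end{align*}
where $U_0=(1+\kappa)t^2/2-\kappa t^3/3$ and $U_1=(1+\kappa)t-\kappa t^2/2$.
For $\cA=6x_1y_2(\cG_1-y_2\cG_0)$ and $\cB=2x_1y_2\cG_1$, with $D=y_2-y_1$, this
gives
\begin{align*}
\cA={}&D^3\ln|D|+y_2^2(3y_1-2y_2+y_1y_2)\ln y_2+y_1^3(3x_2-2y_1)\ln y_1\\
&+x_1\sigma^2(y_2-2y_1)\ln\sigma
+x_1y_1\big(x_1(1+2y_1)-3y_2(1+y_1)\big)\ln x_1\\
&+y_1x_2^3\ln x_2-y_1z^2(x_2+2y_1)\ln z,\\[1mm]
\cB={}&-D^2\ln|D|+y_2^2(2-y_1)\ln y_2+y_1^2(2x_2-y_1)\ln y_1
-x_1\sigma^2\ln\sigma\\
&+x_1y_1(x_1-2y_2)\ln x_1+y_1x_2^2\ln x_2-y_1z^2\ln z .
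\end{align*}
The integrand is
\begin{equation}\label{Phip}
\Phi_+=\frac1{x_1y_1^2z}\Big(\frac{1-x_1x_2}{3y_2}\cA
-\frac{2x_1x_2-y_1}{2}\cB\Big).
\end{equation}

\medskip\noindent\emph{The region $z<0$.}
The intermediate state is $QQ\bar Q$, with energy $c'=a+b-c$ in place of $c$.
There is a minus sign from Fermi statistics, and $F_a-F_c=f_c-f_b$. Including
the instantaneous gluon,
\[
\Phi_-=-\{N_{010}+N_{110}-N_{001}\}-\frac{2x_1}{y_2^2}\,
L\Big(\frac{x_2|z|}{x_1}\Big).
\]
The same shift applies, now with $1<t<1/y_2$. $X_T$ is unchanged, while
$X_S=(y_2t/x_1-1)(1-y_2t)$. Let $\cH_k$ be the analogues of $\cG_k$. In units of
$x_1^2x_2|z|/(y_1^2y_2)$,
\begin{gather*}
\{u_1\!\cdot u_2\}=y_2\cH_0-\cH_1,\qquad \{u_1\!\cdot e_2\}=y_2\cH_0-x_1\cH_1,\\
\{u_2\!\cdot e_2\}=y_2\cH_0-(1+x_1)\cH_1 .
\end{gather*}
We rescale $t$ by $y_2/x_1$ and map the region onto $z>0$ by
$(y_1,y_2)\to(x_2,x_1)$. Then $\cH_1$ becomes $\cG_1$ and $\cH_0$ becomes
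$(y_2/x_1)\cG_0$, so that
\begin{equation}\label{Phim}
\Phi_-=\frac1{x_1^2y_1z}\Big(\frac{1-y_1y_2}{3x_2}\cA
+\frac{2y_1y_2-x_1}{2}\cB\Big)-\frac{2\,\cC}{x_1^2}.
\end{equation}

\medskip\noindent\emph{Integration over the fractions.}
Write $y=y_1$ and $x=x_1$. At $z=0$ one has $D=x-y$, and $\cA,\cB$ become
\begin{align*}
\cA_0&=D^3\ln|D|-2x^4\ln x+2y^4\ln y,\\
\cB_0&=-D^2\ln|D|+2x^3\ln x+2y^3\ln y .
\end{align*}
The residues of (\ref{Phip}) and (\ref{Phim}) at $z=0$ are therefore odd under
$x\leftrightarrow y$, and the cut-off $z>\epsilon$ drops out. With
$\varpi=1/x^2+1/y^2$ we split $\Phi_++\Phi_-=\Phi_a+\Phi_b$, where
\[
\Phi_a=\varpi\Big(\frac{\cA}{3z}-\cB\Big)-\frac{x-y}{xy}\,\frac{\cB}{z}
-\frac{2\,\cC}{x^2},\qquad
\Phi_b=\frac{\cA}{3x_1x_2y_1y_2z}.
\]

We integrate $\Phi_a$ at fixed $y$. From here on $D=x-y$, and
\begin{align*}
\int_\epsilon^x\frac{dz}z\,\cA={}&\cA_0\Big(\ln\frac x\epsilon-\frac{11}6\Big)
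+xy^2\ln y-D^3\,{\rm Re}\,\Li\Big(\frac xD\Big)\\
&-x^2(3y-x-x^2)\zeta_2-x(x-2y)\Li(x)-y^4\Li\Big(-\frac xy\Big),\\
\int_\epsilon^x\frac{dz}z\,\cB={}&\cB_0\Big(\ln\frac x\epsilon-\frac32\Big)
+D^2\,{\rm Re}\,\Li\Big(\frac xD\Big)-x^2(1+x)\zeta_2\\
&+x\Li(x)-y^3\Li\Big(-\frac xy\Big),\\
\int_0^xdz\,\cB={}&-\frac13\cA_0+xy^2\ln y .
\end{align*}
Terms odd under $x\leftrightarrow y$ drop out of the $y$ integral. We also use
$\Li(-x/y)=-\Li(x)-\frac12\ln^2y$ and exchange $x\leftrightarrow y$ in the
$\ln^2x$ term. The remaining integrand is the sum of the left column of Table~2,
where
\begin{gather*}
k_0=\frac2{3y^2}-\frac4{3y}-\frac43+\frac73y-\frac43y^2,\qquad
k_1=\frac2{3x}-\frac1{3y^2}+\frac1{3y},\\
k_2=-\frac1{3x^2}+\frac1{3x}+\frac53-3x+\frac43x^2,\qquad
k_3=\frac{D^3(1+xy)}{3x^2y^2},\\
f=\ln x\ln|D|-{\rm Re}\,\Li(x/D).
\end{gather*}

\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{ll}\hline\hline
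integrand & finite part of $\int_0^1dy$\\ \hline
$\big(y/x-\frac23\varpi xy^2\big)\ln y$ & $\frac23-\frac13\zeta_2$\\
$\zeta_2k_0$ & $-\frac{23}{18}\zeta_2$\\
$(k_1-k_2)\Li(x)$ & $\frac{1175}{648}-\frac{11}{18}\zeta_2-\frac13\zeta_3$\\
$k_2\big(\frac32\ln^2y-2\ln x\ln y\big)$ &
 $-\frac{1823}{648}+\frac89\zeta_2+\frac13\zeta_3$\\
$k_3f$ & $\frac23+\frac43\zeta_2+\frac12\zeta_3$\\ \hline\hline
\end{tabular}\\[2mm]
Table 2. Contributions to $\int\Phi_a$, with a cut-off
$\varepsilon<y<1-\varepsilon$.
\end{center}

The last row is $\int_\varepsilon^{1/2}dy\,k_3\tilde f$ with
$\tilde f=f(y)-f(1-y)$. It is integrated by parts, using the primitive
$\frac53-\frac1{3xy}-\ln(4xy)-\frac43xy$ of $k_3$ and
\[
\tilde f(0)=-\zeta_2,\qquad
\tilde f\,'=-\frac{\ln y}x-\frac{\ln x}y-\frac4D\ln\frac xy .
\]
Its divergent part is
$-\zeta_2/(3\varepsilon)+(\frac23-\zeta_2)\ln\varepsilon-\frac12\ln^2\varepsilon$,
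which cancels that of the other rows. The sum is
$\int\Phi_a=\frac13+\frac12\zeta_3$.

Only the symmetric part of $\cA$ contributes to $\int\Phi_b$. It is given by
\begin{align*}
\cA+(1\leftrightarrow2)={}&\sum_{i=1,2}\Big\{y_i^2\big(3\sigma-2(1+\sigma)y_i\big)
\ln\frac{y_i}\sigma\\
&\qquad+\big(6zx_i-3(1+3z)x_i^2+2(2+z)x_i^3\big)\ln x_i\Big\}\\
&-z^2(\sigma+2\sigma^2-6y_1y_2)\ln z .
\end{align*}
We integrate at fixed $z$, using $z/(x_1x_2y_1y_2)=1/(y_1y_2)-1/(x_1x_2)$ and
the function
\[
\Theta=\int_z^1\frac{dx\,\ln x}{1+z-x}=-\zeta_2-2\ln z\ln(1+z)-2\Li(-z).
\]
The result is
\begin{align*}
\int_0^\sigma dy_1\,\Phi_b=\frac1{6z^2}\Big\{&-4\sigma^2(1+2z)\Li(\sigma)
-\frac{8z^4\ln^2z}{1+z}\\
&+2\sigma^2(1-2z)\zeta_2-2(1+4z-z^2+2z^3)\Theta\Big\}.
\end{align*}
Divided by $z^2$ and integrated over $z$, the four terms have the finite parts
\[
12\zeta_2-3,\qquad 14-12\zeta_3,\qquad 6\zeta_2,\qquad 6\zeta_2-24\zeta_3-11 .
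\]
Their divergences at $z=0$ cancel. Hence $\int\Phi_b=4\zeta_2-6\zeta_3$ and
\[
\Delta_X=2\int(\Phi_a+\Phi_b)=\frac23+8\zeta_2-11\zeta_3 .
\]

\section{The antiquark contribution}

It remains to calculate $\bar w$. At $O(\alpha_s^2)$ it is the interference of
the two tree amplitudes for $Q\to QQ\bar Q$ with $f_c=1$. In the notation of
Sec.~5.4,
\begin{align*}
J=-\int_{z<0}dy_1dy_2\,y_1^2y_2^2\int\frac{d^2u_1d^2u_2}{\pi^2c'^2}
\Big\{&\frac{N_{010}+N_{011}+N_{110}+N_{111}}{y_1y_2(c'-a)(c'-b)}\\
&+\frac{4y_1}{y_2^2x_1x_2z\,(c'-a)}\Big\}.
\end{align*}
The last term contains both instantaneous contributions. We change variables to
$e_1,e_2$, with Jacobian $1/z^2$. Writing $\hat e_i=(e_i,1)$ for
three-component vectors, one has
\begin{gather*}
c'-a=\frac{y_1\hat e_1^2}{x_2|z|},\qquad c'-b=\frac{y_2\hat e_2^2}{x_1|z|},\qquad
c'=\frac{y_1y_2}{z^2}\,\Gamma,\\
\Gamma=\frac{y_1}{x_2}\hat e_1^2+\frac{y_2}{x_1}\hat e_2^2
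-2\hat e_1\!\cdot\hat e_2 .
\end{gather*}

We need the integrals of $e_1\!\cdot e_2$, $|e_1|^2$ and $|e_2|^2$ with the
weight $d^2e_1d^2e_2/(\pi^2\Gamma^2\hat e_1^2\hat e_2^2)$. Call them $K$,
$K+K_1$ and $K+K_2$. With Schwinger parameters they are Gaussian. We write the
coefficient of $\hat e_i^2$ in the exponent as $1+1/\tau_i$ times the overall
scale, and map to $z>0$ by $y_i\leftrightarrow x_i$. This gives
\[
(K,K_i)=\int_0^{y_2/z}d\tau_1\int_0^{y_1/z}d\tau_2\,
\frac{(\tau_1\tau_2,\ \tau_i)}{(\tau_1+\tau_2)(1+\tau_1+\tau_2)^2}.
\]
Put $\psi_1=\ln[y_1/(\sigma x_2)]$, $\psi_2=\ln[y_2/(\sigma x_1)]$ and
$\phi=\ln(x_1x_2/z)$. Then
\begin{gather*}
3z^3K=y_1^3\psi_1+y_2^3\psi_2+zy_1y_2-z^3\phi,\\
K_1+K_2=\phi,\qquad z^2(K_1-K_2)=y_1^2\psi_1-y_2^2\psi_2 .
\end{gather*}
The numerators (\ref{N}) combine to
\[
J=\int_{z>0}dy_1dy_2\Big\{\frac{g_1K_1+g_2K_2-2z^2\big((1+z)^2-x_1x_2\big)K}
{x_1^2x_2^2}-\frac{4y_1\psi_1}{x_2^2}\Big\},
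\]
where $g_1=(1+z)^2x_2-(1+z^2)x_2^2+zx_2^3$, and $g_2$ is the same function of
$x_1$.

After partial fractioning at fixed $z$, the logarithmic terms require the
following integrals over $0<y_1<\sigma$:
\begin{gather*}
\int\frac{\psi_1}{x_1^2}=\frac{2z\ln z}{1+z},\qquad
\int\frac{\psi_1}{x_1}=-\Li(\sigma)-\Theta,\qquad
\int\frac{\psi_1}{x_2^2}=-\frac\sigma z,\\
\int\frac{\psi_1}{x_2}=-\Li(\sigma),\qquad
\int(y_1-y_2)\psi_1=-z(\sigma+\ln z),\\
\int\frac{\phi}{x_1x_2}=\frac{2\Theta+\ln^2z}{1+z},\qquad
\int\frac{\phi}{x_1^2}=\frac\sigma z+\frac{2\ln z}{1+z}.
\end{gather*}
One finds $J=\int_0^1dz\,j(z)$ with
\begin{align*}
j(z)={}&\Big(\frac7{3z}-\frac8{3(1+z)}+\frac{4+5z}3\Big)\Li(1-z)
+\Big(\frac7{3z}+\frac{2+z}3\Big)\Theta\\
&+\Big(\frac{2+z}6+\frac2{3(1+z)}\Big)\ln^2z
+\Big(\frac4{3(1+z)}+1+4z\Big)\ln z+\frac53(1-z).
\end{align*}
The last integration uses
\[
\int_0^1\frac{dz}z\big(\Li(1-z)+\Theta\big)=\zeta_3,\qquad
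\int_0^1dz\,\frac{\Li(1-z)}{1+z}=\frac32\zeta_2\ln2-\zeta_3 .
\]
It gives $J=6\zeta_3-4\zeta_2\ln2+2\zeta_2-47/12$. This completes the derivation
of Eqs.~(\ref{DW})--(\ref{result}).

The crossed vertices and their normalization can be tested on the massless
interference, with $f_a=f_b=f_c=0$. The same rules give
\begin{align*}
&\int_0^\sigma dy_1\Big\{\frac{(1+z^2)\phi}{x_1x_2}
-\frac{(1+6z+z^2)y_1y_2-z\sigma^2}{x_1^2x_2^2}\Big\}\\
&\qquad=\frac{1+z^2}{1+z}(2\Theta+\ln^2z)+2(1+z)\ln z+4(1-z)
\end{align*}
for the coefficient of the collinear logarithm. This is the known two-loop
splitting function $P^V_{q\bar q}$ \cite{CFP}, as it appears in Eq.~(57) of
\cite{MM}.

We have not treated singlet contributions such as observed quarks from gluon
splitting, nor power corrections in $m/\sqrt{q^2}$, nor hadronization. All of
these enter a comparison with data. We also know of no finite-mass
$O(\alpha_s^2)$ calculation of these observables with which the limit
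(\ref{main}) could be compared.

\end{document}
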